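\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\re}{{\mathbb R}}
\newcommand{\la}{\lambda}
\newcommand{\V}{{\mathcal V}}

\begin{document}

\title[The cohomological equation of magnetic flows]{The cohomological equation of magnetic flows via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ generate a magnetic flow without conjugate points on the unit sphere bundle of a closed Finsler manifold $M$. Dairbekov and Paternain proved that if $X(u)=h\circ\pi+\theta$, where $u$ is smooth, $h$ is a function on $M$ and $\theta$ is a 1-form on $M$, then $h=0$ and $\theta$ is closed. We give a short, self-contained proof that uses no connection, curvature or Jacobi equation. It also shows that $\theta$ is exact, as they expected.
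\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of N.~S. Dairbekov and G.~P. Paternain in \cite{DP2}. Throughout, $M$ is a closed connected manifold of dimension $n\geq 2$, and $\pi:TM\to M$ sends $(x,y)$ to $x$.

Fix a Finsler metric $F$ on $M$, not necessarily reversible, and a closed 2-form $\Omega$. On $TM\setminus\{0\}$ put
\[
p_i=\tfrac12[F^2]_{y^i},\qquad \la=p_i\,dx^i,\qquad \omega=-d\la+\pi^*\Omega .
\]
The form $\omega$ is symplectic, and the vector field $X$ defined by $i_X\omega=d(\frac12F^2)$ generates the {\it magnetic flow} $\phi$. This flow preserves $SM=F^{-1}(1)$. We consider the {\it cohomological equation} $X(u)=h\circ\pi+\theta$ on $SM$, whose right hand side stands for the function $(x,y)\mapsto h(x)+\theta_x(y)$.

For hyperbolic flows a smooth solution exists only when $h=0$ and $\theta$ is exact. This is due to V.~Guillemin and D.~Kazhdan \cite{GK} for geodesic flows of negatively curved surfaces, and to C.~Croke and V.~Sharafutdinov \cite{CS} in higher dimensions. It was extended to Anosov geodesic flows in \cite{DS} and to Anosov magnetic flows in \cite{DP1}. Assuming only the absence of conjugate points, \cite[Theorem A]{DP2} asserts that $h=0$ and $\theta$ is closed. We prove that theorem in the following stronger form.

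\bigskip

\noindent{\bf Theorem A.} {\it Assume that there are no conjugate points in $SM$. For a smooth function $h$ and a smooth 1-form $\theta$ on $M$, there is $u\in C^\infty(SM)$ with
\begin{equation}\label{coh}
X(u)=h\circ\pi+\theta
\end{equation}
if and only if $h=0$ and $\theta$ is exact.}

\bigskip

The hypothesis is the one in \cite{DP2}. In terms of the vertical subspaces $\V(v)=\ker d_v\pi\subset T_vTM$, it reads
\begin{equation}\label{ncp}
d\phi_t(\V(v))\cap\V(\phi_tv)=\{0\}\qquad\text{for all } v\in SM,\ t\neq0 .
\end{equation}
The condition $n\geq2$ is tacit in \cite{DP2} and is necessary: on the unit circle, $u=y\sin x$ satisfies $X(u)=\cos x$.

Exactness was expected in \cite{DP2}, but was obtained there only under further assumptions, and we know of no earlier proof in general. In particular, Theorem A covers the quotients of complex hyperbolic space treated separately in \cite[Theorem B]{DP2}, since the appendix of that paper verifies \eqref{ncp} for them.

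The proof in \cite{DP2} starts from the integral Pestov identity of \cite{DP1}, whose derivation requires the Chern connection and the Riemann, Cartan and Landsberg tensors. It then evaluates an index form in a basis of magnetic Jacobi fields, and ends with a second tensor calculation that gives $d\theta=0$. Later work on related questions, such as \cite{AD} on thermostats on Finsler surfaces and \cite{Be} on magnetic tensor tomography, also goes through Pestov identities with curvature terms.

Here we read \eqref{coh} as saying that the 1-form $\alpha=h\la+\theta-du$ annihilates $X$, and we compute $\int_{SM}\alpha\wedge d\alpha\wedge\omega^{n-2}$ in two ways. Stokes' theorem gives $-\int h^2$. A Green subbundle $E$ shows that the same number is non-negative, and is zero only if $\alpha$ vanishes on $E$ almost everywhere. This yields $h=0$, and also that the fibrewise maximum of $u$ is a primitive of $\theta$. We quote nothing beyond textbook facts; even $E$ is constructed below.

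The plan of playing an integral identity against a Green subbundle is that of \cite{DP2}, and the averaging over the flow goes back to E.~Hopf \cite{H}. The construction of $E$ as a monotone limit and the inclusion $X\in E$ are known; see L.~Green \cite{G} and G.~Contreras and R.~Iturriaga \cite{CI}. Stokes' theorem has been used for uniqueness in integral geometry since R.~Mukhometov \cite{M} and J.~Bernstein and M.~Gerver \cite{BG}. It also underlies S.~Ivanov's connection-free treatment of the ray transform of functions on simple Finsler discs \cite{I}. The differentiation of a maximum is the usual envelope argument \cite{D}.

\subsection{Convex Hamiltonians}
The same proof applies to other energy levels. Let $\tau:T^*M\to M$ be the projection and give $T^*M$ the symplectic form $dx^i\wedge dp_i+\tau^*\Omega$. Let $H:T^*M\to\re$ be smooth and fibrewise superlinear, with $\partial^2H/\partial p^2$ positive definite. Write $X_H$ for its Hamiltonian vector field and $\Sigma$ for a non-empty regular level set. Absence of conjugate points is defined by \eqref{ncp}, with $\V=\ker d\tau$ and $v\in\Sigma$. The next statement improves \cite[Theorem C]{DP2} from ``closed'' to ``exact''.

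\bigskip

\noindent{\bf Theorem B.} {\it Assume that there are no conjugate points in $\Sigma$. For a smooth 1-form $\theta$ on $M$, there is $u\in C^\infty(\Sigma)$ with $X_H(u)=\tau^*\theta(X_H)$ if and only if $\theta$ is exact.}

\section{Preliminaries}

From now on we omit $\pi^*$ when pulling back functions and forms from $M$. Thus $\omega=dx^i\wedge dp_i+\Omega$, which shows that $\V$ is Lagrangian. The matrix $g_{ij}=\partial p_i/\partial y^j$ is positive definite, and for a vertical vector $V=V^i\,\partial/\partial y^i$ we put $|V|^2=g_{ij}V^iV^j$. We let $\V_0=\V\cap T(SM)$ be the bundle tangent to the fibres of $SM$. Norms written $\|\cdot\|$ refer to a fixed auxiliary Riemannian metric on $TM$.

The definition of $X$ and the homogeneity of $F$ give $dx^i(X)=y^i$, and $\la(X)=1$ on $SM$. The space $T_vSM$ is the $\omega$-orthogonal of $X(v)$, so the restriction of $\omega$ to $SM$ has kernel $\re X$. Hence
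\[
\mu:=\la\wedge\omega^{n-1}
\]
is a volume form on $SM$, which we use to orient $SM$. It is $\phi$-invariant because $i_X\mu=\omega^{n-1}$ is closed.

\subsection{The derivative along the flow}
For a vector field $A(t)\in T_{\phi_tv}TM$ along an orbit, set
\[
A'(t)=d\phi_t\Big(\frac{d}{dt}\,d\phi_{-t}A(t)\Big).
\]
If $A$ comes from a smooth vector field on $SM$, then $A'=[X,A]$. Since $\phi$ preserves $\omega$,
\begin{equation}\label{leibniz}
\frac{d}{dt}\,\omega(A,B)=\omega(A',B)+\omega(A,B').
\end{equation}
In coordinates $A'=\dot A-DX\cdot A$. For a vertical field $V$, the relation $dx^i(X)=y^i$ therefore gives $dx^i(V')=-V^i$, and so
\begin{equation}\label{twist}
\omega(V,V')=-dp_i(V)\,dx^i(V')=|V|^2 .
\end{equation}

\subsection{The Green subbundle}

\begin{Lemma}\label{green}
Assume \eqref{ncp}. There is a Borel, $d\phi$-invariant field of Lagrangian subspaces $E(v)$, $v\in SM$, such that $T_vTM=\V(v)\oplus E(v)$. The projection $\Pi$ onto $\V$ along $E$ satisfies $\|\Pi\|\leq C$ for some constant $C$.
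\end{Lemma}

\begin{proof}
The Lagrangian subspaces $E_t(v)=d\phi_{-t}(\V(\phi_tv))$ depend smoothly on $(t,v)$. By \eqref{ncp}, $E_s(v)$ and $E_t(v)$ are transverse for $s\neq t$. Locally in $v$, a smooth frame of $E_0=\V$ and the $\omega$-dual frame of $E_{-1}$ provide linear coordinates $(a,b)\in\re^n\times\re^n$ on $T_vTM$ with
\[
\V=\{b=0\},\qquad E_{-1}=\{a=0\},\qquad \omega=\textstyle\sum_i da_i\wedge db_i .
\]
For $t\geq0$ we then have $E_t=\{b=P_ta\}$, where $P_t$ is symmetric and $P_0=0$. If $a\neq0$, the field $V(t)=d\phi_t(a,P_ta)$ is vertical and non-zero, and $V'=d\phi_t(0,\dot P_ta)$. By \eqref{twist},
\[
a\cdot\dot P_ta=\omega(V,V')>0 .
\]
So $P_t$ is positive definite and increasing for $t>0$. As $t\to+\infty$, its inverse decreases to a matrix $S$ with $0\leq S\leq P_1^{-1}$. Thus $E_t$ converges to the Lagrangian subspace $E=\{a=Sb\}$, and $\Pi(a,b)=(a-Sb,0)$.

The field $E$ is Borel, being a pointwise limit of smooth fields. It is invariant because $d\phi_s(E_t(v))=E_{t-s}(\phi_sv)$. Finally, $P_1^{-1}$ is continuous in $v$, so $\Pi$ is locally bounded, and $SM$ is compact.
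\end{proof}

\subsection{Semibasic forms and an integral identity}
A form is {\it semibasic} if it vanishes whenever one of its arguments is vertical, that is, if the only differentials in its coordinate expression are the $dx^i$. Examples are $\la$ and all forms pulled back from $M$. Each monomial of $\omega$ contains some $dx^i$, and a product of $n+1$ of the $dx^i$ is zero. Hence
\begin{equation}\label{count}
\kappa\wedge\omega^{n-2}=0\qquad\text{for every semibasic 3-form }\kappa .
\end{equation}

In the rest of this section all forms are restricted to $SM$. Let $u$ be a smooth solution of \eqref{coh}, and put
\[
\alpha=h\la+\theta-du .
\]
Then $\alpha(X)=0$. As $\omega$ has kernel $\re X$, there is a unique smooth vector field $W$ on $SM$ with
\[
i_W\omega=\alpha,\qquad \la(W)=0 .
\]

\begin{Lemma}\label{stokes}
We have $\omega(W',\eta)=0$ for all $\eta\in\V_0$, and
\[
\int_{SM}\omega(W',W)\,\mu=-(n-1)\int_{SM}h^2\,\mu .
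\]
\end{Lemma}

\begin{proof}
Take the Lie derivative of $i_W\omega=\alpha$ along $X$. Cartan's formula and $\alpha(X)=0$ give $i_{W'}\omega=i_Xd\alpha$. Since $d\la=\Omega-\omega$,
\[
d\alpha=\sigma-h\,\omega,\qquad\text{where }\ \sigma=dh\wedge\la+h\,\Omega+d\theta\ \text{ is semibasic}.
\]
As $i_X\omega=0$ on $SM$, it follows that $\omega(W',\eta)=\sigma(X,\eta)=0$ for $\eta\in\V_0$.

Next, $i_Wi_X\mu=i_W(\omega^{n-1})=(n-1)\,\alpha\wedge\omega^{n-2}$. Because $\mu$ has top degree,
\begin{equation}\label{hel}
\omega(W',W)\,\mu=d\alpha(X,W)\,\mu=d\alpha\wedge i_Wi_X\mu=(n-1)\,\alpha\wedge d\alpha\wedge\omega^{n-2}.
\end{equation}
By \eqref{count} we have $(h\la+\theta)\wedge\sigma\wedge\omega^{n-2}=0$, so
\[
\alpha\wedge d\alpha\wedge\omega^{n-2}=-h^2\mu-h\theta\wedge\omega^{n-1}-du\wedge d\alpha\wedge\omega^{n-2}.
\]
The last two terms are exact. Indeed, $du\wedge d\alpha\wedge\omega^{n-2}=d(u\,d\alpha\wedge\omega^{n-2})$, and by \eqref{count} again
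\[
d(h\theta\wedge\la\wedge\omega^{n-2})=\big(d(h\theta)\wedge\la-h\theta\wedge(\Omega-\omega)\big)\wedge\omega^{n-2}=h\theta\wedge\omega^{n-1}.
\]
Now integrate \eqref{hel} and apply Stokes' theorem.
\end{proof}

\section{Proof of Theorem A}

The Green subbundle gives a second expression for the integral in Lemma \ref{stokes}.

\begin{Proposition}\label{hopf}
Assume \eqref{ncp}, and let $E$ and $\Pi$ be as in Lemma \ref{green}.
\begin{enumerate}
\item[(i)] For almost every $v\in SM$ we have $X(v)\in E(v)$ and $\Pi(T_vSM)\subset\V_0(v)$.
\item[(ii)] If $A$ is a smooth vector field on $SM$ with $\omega(A',\eta)=0$ for all $\eta\in\V_0$, then
\[
\int_{SM}\omega(A',A)\,\mu=\int_{SM}|\Pi A|^2\,\mu .
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $A$ be any smooth vector field on $SM$, and put $V=\Pi A$ and $r=\omega(V,A)$. Both are bounded and Borel. Since $E$ is invariant, they are smooth along each orbit, and $A'-V'$ lies in $E$ because $A-V$ does. Since $E$ is Lagrangian, \eqref{twist} and \eqref{leibniz} give
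\begin{align*}
0=\omega(A'-V',A-V)&=\omega(A',A)-\omega(A',V)-\omega(V',A)-|V|^2\\
&=\omega(A',A)-2\,\omega(A',V)-\dot r-|V|^2,
\end{align*}
where $\dot r$ is the derivative of $r$ along the flow. In particular $\dot r$ is bounded and Borel. By the invariance of $\mu$ and Fubini's theorem,
\[
\int_{SM}\dot r\,\mu=\int_{SM}\Big(\int_0^1\dot r\circ\phi_t\,dt\Big)\mu=\int_{SM}(r\circ\phi_1-r)\,\mu=0 .
\]
Therefore
\begin{equation}\label{square}
\int_{SM}\omega(A',A)\,\mu=\int_{SM}\big\{|\Pi A|^2+2\,\omega(A',\Pi A)\big\}\,\mu .
\end{equation}

Take $A=X$. Since $X'=0$, we get $\Pi X=0$, that is $X\in E$, almost everywhere. At such a point $E(v)$ is $\omega$-orthogonal to $X(v)$, hence contained in $T_vSM$. So $\Pi$ maps $T_vSM$ into $\V_0(v)$, which proves (i). For $A$ as in (ii), it follows that $\omega(A',\Pi A)=0$ almost everywhere, and \eqref{square} is the desired formula.
\end{proof}

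\subsection{Proof of Theorem A}\label{end}
If $h=0$ and $\theta=df$, then $u=f\circ\pi$ solves \eqref{coh}. Conversely, let $u$ be a smooth solution. Lemma \ref{stokes} and Proposition \ref{hopf}(ii), applied to $A=W$, give
\[
\int_{SM}|\Pi W|^2\,\mu+(n-1)\int_{SM}h^2\,\mu=0 .
\]
Hence $h=0$, so that $\alpha=\theta-du$, and $W\in E$ almost everywhere.

As $E$ is Lagrangian, Proposition \ref{hopf}(i) shows that for almost every $v$ and all $\xi\in T_vSM$,
\[
\alpha(\xi)=\omega(W,\xi)=\omega(W,\Pi\xi)=\alpha(\Pi\xi)=-du(\Pi\xi).
\]
Consequently
\begin{equation}\label{bound}
\|\theta-du\|\leq C\,\big\|du|_{\V_0}\big\|
\end{equation}
almost everywhere. Both sides are continuous, so \eqref{bound} holds on all of $SM$. In particular, $du=\theta$ at every point where $u$ attains its maximum over a fibre.

Let $f(x)=\max_{S_xM}u$. We claim that $df=\theta$. Trivialize $SM$ over a coordinate ball and write $u=u(x,z)$, with $z$ in the fibre. We have just seen that $\partial_xu(x,z)=\theta_x$ whenever $z$ maximizes $u(x,\cdot)$. If $z$ and $\tilde z$ are maximizers over $x$ and $\tilde x$ respectively, then
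\[
u(\tilde x,z)-u(x,z)\leq f(\tilde x)-f(x)\leq u(\tilde x,\tilde z)-u(x,\tilde z).
\]
Expand the lower bound by Taylor's formula at $x$, and the upper bound at $\tilde x$. The remainders are uniform because the fibre is compact, and $\theta_{\tilde x}=\theta_x+O(|\tilde x-x|)$. So both bounds equal $\theta_x(\tilde x-x)+O(|\tilde x-x|^2)$. Thus $f$ is differentiable with $df=\theta$. It is then smooth, and $\theta$ is exact.
\qed

\begin{Remark}
To compare with \cite{DP2}, note that $-d\pi(W)$ is the vertical gradient $\nabla^{\cdot}u$ used there. Lemma \ref{stokes} replaces the Pestov identity together with \cite[Lemma 2.1]{DP2}, and Proposition \ref{hopf} replaces \cite[Theorem 3.1]{DP2}. No curvature appears because we keep the whole vector $W$ and never choose a horizontal subbundle.
\end{Remark}

\section{Proof of Theorem B}

If $\theta=df$, take $u=f\circ\tau$. For the converse we run the same proof on the compact hypersurface $\Sigma$, with $X=X_H$ and $h=0$. The field $X$ has no zeros on $\Sigma$, so there is a smooth 1-form $\nu$ on $\Sigma$ with $\nu(X)=1$. Use it instead of $\la$ to define $\mu$ and to normalize $W$. Every other occurrence of $\la$ comes with a factor $h$ or $dh$. Since $dx^i(X)=H_{p_i}$, formula \eqref{twist} holds for $V=V_i\,\partial/\partial p_i$ with $|V|^2=H_{p_ip_j}V_iV_j$. Lemmas \ref{green} and \ref{stokes} and Proposition \ref{hopf} now hold with the same proofs.

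Subsection \ref{end} needs in addition that $\Sigma$ be a fibre bundle over $M$. Wherever $\Pi X=0$ we have $X=(\mathrm{Id}-\Pi)(X-\eta)$ for every vertical $\eta$, and so
\[
\|X\|\leq(1+C)\operatorname{dist}(X,\V).
\]
This holds almost everywhere, hence everywhere by continuity. Thus $X$ is nowhere vertical, which means that $\partial H/\partial p\neq0$ on $\Sigma$. So $\tau|_\Sigma$ is a submersion from a non-empty closed manifold to a connected one. It is therefore a surjective, locally trivial fibration with compact fibres, and Subsection \ref{end} shows that $\theta$ is exact.
\qed

\end{document}
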